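\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Zs}{\textup{Z}^2_{\textup{sym}}}
\newcommand{\Hs}{\textup{H}^2_{\textup{sym}}}
\newcommand{\dc}{\textup{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graded-simple algebras as twisted loop algebras]{A direct
description of graded-simple algebras as twisted loop algebras}
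\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque classified the graded-central-simple algebras over any field by
means of cocycle twisted loop algebras. A short and self-contained proof
of his theorem is given. It uses no homological algebra, and the split
case, due to Allison, Berman, Faulkner, and Pianzola, is obtained as a
consequence instead of being assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

A graded-central-simple algebra can be recovered, through a loop
construction, from a central simple algebra with a coarser grading. For
split centroids this is the Correspondence Theorem of Allison, Berman,
Faulkner, and Pianzola \cite[Theorem 7.1.1]{ABFP}. Bahturin and Kochetov
\cite{BK} dealt with arbitrary centroids over the real numbers, and Elduque
\cite[Theorem 5.2]{Eld} did so over any field. Both extensions are deduced
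from the Correspondence Theorem, which in turn rests on the theory of
central images developed in \cite{ABFP}. In \cite{Eld} the deduction
consists of twisting the algebra until its centroid splits, and of
controlling the cocycles involved with the long exact sequence for $\Ext$.

The aim of this note is to prove Elduque's theorem (Theorem~\ref{th:main}
below) directly and in full. The reduction to the split case, the central
images, and the exact sequence are all dispensed with. Two observations
take their place. First, the centroid of a graded-simple algebra is the
double annihilator of any nonzero homogeneous element, and double
annihilators commute with the loop construction. This settles all the
questions about simplicity and centroids. Second, a twisted group algebra
of the grading group has a basis, indexed by cosets, over the part
supported on a subgroup. Dividing by the structure constants of such a
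basis gives the existence of a loop realization, and comparing two such
bases gives the isomorphism criterion. The only result used without proof
is that a homomorphism from a subgroup of an abelian group into a divisible
abelian group extends to the whole group \cite[Chapter I, \S 7]{HS}.

Several ingredients have earlier sources. Parts (ii) and (iii) of
Proposition~\ref{pr:centroid} are due to Benkart and Neher
\cite[Proposition 2.16]{BN} and to \cite[Lemma 4.2.2]{ABFP}, respectively.
The proof of the latter is where our construction of centroid elements and
our minimal length argument come from. The untwisted case of
Proposition~\ref{pr:loop} goes back to \cite[\S 5]{ABFP}.
Lemma~\ref{le:extension} is a form of \cite[Proposition 2.1]{Eld}, and its
proof adapts to any field the extension of characters used in
\cite[\S 3]{BK}. Decompositions along coset representatives appear in
\cite{ABFP} and \cite{BK} too.

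\smallskip

Throughout, $\FF$ is an arbitrary field and $G$ is an arbitrary abelian
group, with neutral element $e$. Algebras and tensor products are over
$\FF$, and algebras may be nonassociative, nonunital, and
infinite-dimensional. The symbol $\simeq_G$ means isomorphism of $G$-graded
algebras.

The \emph{centroid} $C(\cB)$ of an algebra $\cB$ consists of the linear
maps $c:\cB\to\cB$ with $c(xy)=c(x)y=xc(y)$ for all $x,y$. A simple algebra
with centroid $\FF\,\id$ is \emph{central simple}. If
$\cB=\bigoplus_{g\in G}\cB_g$ is graded, an operator has \emph{degree} $k$
if it sends each $\cB_g$ into $\cB_{kg}$, and $C(\cB)_k$ is the space of
centroid elements of degree $k$. We call $\cB$ \emph{graded-simple} if
$\cB^2\ne0$ and its only graded ideals are $0$ and $\cB$, and
\emph{graded-central-simple} if, in addition, $C(\cB)_e=\FF\,\id$. Given a
subgroup $H$ of $G$, we write $\Gb=G/H$, and $\pi:G\to\Gb$,
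$g\mapsto\bar g$, for the projection. The letters $\alpha,\beta$ denote
elements of $\Gb$.

\medskip

Section~\ref{se:fields} collects what is needed on twisted group algebras.
The centroid is computed in Section~\ref{se:centroid} for graded-simple
algebras, and in Section~\ref{se:loop} for loop algebras. The theorem is
stated and proved in Section~\ref{se:main}, and Section~\ref{se:special}
specializes it to the settings of \cite{ABFP} and \cite{BK}.

\bigskip

\section{Cocycles and graded-fields}\label{se:fields}

A \emph{symmetric $2$-cocycle} on $G$ with values in an abelian group is a
map $\tau$ on $G\times G$ such that $\tau(g,k)=\tau(k,g)$ and
$\tau(g,k)\tau(gk,l)=\tau(g,kl)\tau(k,l)$. Those with values in
$\FF^\times$ form a group $\Zs(G,\FF^\times)$. Its quotient by the
\emph{coboundaries} $\dc\gamma(g,k)=\gamma(g)\gamma(k)\gamma(gk)^{-1}$, for
maps $\gamma:G\to\FF^\times$, is $\Hs(G,\FF^\times)$, and $[\tau]$ is the
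class of $\tau$. For $\mu\in\Zs(\Gb,\FF^\times)$, put
$\widehat\mu(g,k)=\mu(\bar g,\bar k)$ and $\pi^*([\mu])=[\widehat\mu]$.

The \emph{twist} $\cB^\tau$ of a $G$-graded algebra $\cB$ by
$\tau\in\Zs(G,\FF^\times)$ is the same graded space, with the product of
$x\in\cB_g$ and $y\in\cB_k$ changed to $\tau(g,k)xy$. The twist of the
group algebra $\FF G$ is written $\FF^\tau G$.

In this note, a \emph{graded-field} is a commutative, associative, unital
$G$-graded algebra $\cR$ with $\cR_e=\FF1$, whose nonzero homogeneous
elements are invertible. Its \emph{support} $\{g\mid\cR_g\neq0\}$ is a
subgroup, and its nonzero components have dimension one. Each $\FF^\tau G$
is a graded-field with support $G$. Conversely, in a graded-field with
support $G$ the structure constants of a homogeneous basis form a symmetric
$2$-cocycle, and rescaling the basis multiplies it by a coboundary. So
these graded-fields are the algebras $\FF^\tau G$, up to isomorphism, and
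\begin{equation}\label{eq:classes}
\FF^{\tau_1}G\simeq_G\FF^{\tau_2}G\iff[\tau_1]=[\tau_2].
\end{equation}
For a subgroup $H$, we put $\cR_H=\bigoplus_{h\in H}\cR_h$.

\begin{lemma}\label{le:extension}
For any graded-field $\cC$ with support $H$, there is a graded-field $\cR$
with support $G$ such that $\cC\simeq_G\cR_H$.
\end{lemma}

\begin{proof}
Let $U$ be the group of nonzero homogeneous elements of $\cC$, so that
$U/\FF^\times\simeq H$, and let $\KK$ be an algebraic closure of $\FF$. The
groups $\KK^\times$ and $\KK^\times/\FF^\times$ are divisible. Hence the
inclusion $\FF^\times\to\KK^\times$ extends to a homomorphism
$\rho:U\to\KK^\times$, and the induced homomorphism
$H\to\KK^\times/\FF^\times$ extends to a homomorphism
$\chi:G\to\KK^\times/\FF^\times$. Write $\chi(g)=z_g\FF^\times$. Then the
$\FF$-subalgebra $\cR=\bigoplus_{g\in G}\FF z_g\,g$ of $\KK G$ is a
graded-field with support $G$, and $c\mapsto\rho(c)h$, for
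$0\ne c\in\cC_h$, defines an isomorphism $\cC\to\cR_H$.
\end{proof}

Now let $\cR$ be any graded-field with support $G$, let $H$ be a subgroup,
and put $\cC=\cR_H$. Choose a representative $s(\alpha)\in G$ of each coset
$\alpha\in\Gb$, and an element $0\ne u_\alpha\in\cR_{s(\alpha)}$. Then
$\cR_{hs(\alpha)}=\cC_hu_\alpha$ for $h\in H$, so that
\begin{equation}\label{eq:basis}
\cR=\bigoplus_{\alpha\in\Gb}\cC u_\alpha,\qquad
u_\alpha u_\beta=a(\alpha,\beta)u_{\alpha\beta},
\end{equation}
where $a(\alpha,\beta)$ is a nonzero element of $\cC$ of degree
$\sigma(\alpha,\beta)=s(\alpha)s(\beta)s(\alpha\beta)^{-1}$. As $\cR$ is
commutative and associative, $a$ is a symmetric $2$-cocycle on $\Gb$ with
values in the units of $\cC$.

\bigskip

\section{The centroid as a double annihilator}\label{se:centroid}

For a $G$-graded algebra $\cB$, let $M=M(\cB)$ be the span of all products
of \emph{one or more} operators of left or right multiplication. It is
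graded by the degree of operators: $M=\bigoplus_{k\in G}M_k$. The ideals of
$\cB$ are the $M$-invariant subspaces, and $C(\cB)$ is the centralizer of
$M$.

If $\cB$ is graded-simple, the graded ideal $\{z\in\cB\mid Mz=0\}$ is
different from $\cB$, so it is zero. Thus $Mx$ is a nonzero graded ideal
for any homogeneous $x\ne0$. This proves the direct implication in
\begin{equation}\label{eq:cyclic}
\cB\text{ is graded-simple}\iff
\cB\ne0\text{ and }Mx=\cB\text{ for all homogeneous }x\ne0.
\end{equation}
The converse holds because $Mx$ is contained in $\cB^2$ and in any ideal
containing $x$.

For homogeneous $x$, consider the \emph{double annihilator}
\[
x^\circ=\{y\in\cB\mid my=0\text{ for all }m\in M\text{ with }mx=0\}.
\]
If $m$ kills $x$, so do its homogeneous components. Hence only homogeneous
operators $m$ need to be tested, and $x^\circ$ is a graded subspace.

\begin{proposition}\label{pr:centroid}
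Let $\cB$ be a graded-simple algebra.
\begin{enumerate}
\item[(i)] For any homogeneous $x\ne0$, the map $c\mapsto c(x)$ is a
linear bijection $C(\cB)\to x^\circ$.
\item[(ii)] $C(\cB)=\bigoplus_{h\in G}C(\cB)_h$, and this is a graded-field
if $C(\cB)_e=\FF\,\id$.
\item[(iii)] If $C(\cB)=\FF\,\id$, then $\cB$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $Mx=\cB$, the identity $c(mx)=mc(x)$ shows that $c(x)$ lies in
$x^\circ$ and determines $c$. Given $y\in x^\circ$, the rule $c(mx)=my$ is
well defined and gives an operator commuting with $M$. It satisfies
$M\bigl(c(x)-y\bigr)=0$, so $c(x)=y$.

(ii) Take $0\ne x\in\cB_g$. If $c(x)\in\cB_{hg}$, then
$c(\cB_{kg})=c(M_kx)=M_kc(x)\subseteq\cB_{hkg}$ for all $k$, so $c$ has
degree $h$. As $x^\circ$ is graded, (i) gives the decomposition. The
centroid is commutative, because $cd(yz)=c(y)d(z)=dc(yz)$ and $\cB^2=\cB$.
Its nonzero homogeneous elements are bijective, since their kernels and
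images are graded ideals, and their inverses again commute with $M$.

(iii) In a nonzero ideal $I$, take $y\neq0$ with as few nonzero homogeneous
components as possible, and let $x$ be one of them. If a homogeneous
$m\in M$ kills $x$, then $my\in I$ has fewer components than $y$, so
$my=0$. Therefore $y\in x^\circ$, which is $\FF x$ by (i). Hence $x\in I$
and $I\supseteq Mx=\cB$.
\end{proof}

\bigskip

\section{Loop algebras}\label{se:loop}

Fix a subgroup $H$ and a graded-field $\cR$ with support $G$. To each
$\Gb$-graded vector space $V$ we attach the $G$-graded space
\[
L(V)=L_\cR(V)=\bigoplus_{g\in G}V_{\bar g}\otimes\cR_g\subseteq V\otimes\cR.
\]
Different graded subspaces of $V$ give different subspaces of $L(V)$.

If $\cA$ is a $\Gb$-graded algebra, $L(\cA)$ is a subalgebra of
$\cA\otimes\cR$. For $\cR=\FF^\tau G$ it is the \emph{cocycle twisted loop
algebra} $L_\pi^\tau(\cA)$ of \cite{Eld}, that is, the space
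$\bigoplus_{g\in G}\cA_{\bar g}\otimes g$ with the product
$(x\otimes g)(y\otimes k)=\tau(g,k)\,xy\otimes gk$.

If $N$ is a space of operators on $\cA$, graded by their degree, then
$L(N)$ acts faithfully on $L(\cA)$ by
$(f\otimes r')(x\otimes r)=f(x)\otimes r'r$, and we regard it as a space of
operators. For example, $L(\FF\,\id)=\id\otimes\cR_H$.

\begin{proposition}\label{pr:loop}
A $\Gb$-graded algebra $\cA$ is central simple if and only if $L(\cA)$ is
graded-simple with centroid $\id\otimes\cR_H$.
\end{proposition}

\begin{proof}
Multiplication by $x\otimes r$ on either side is $m\otimes r$, where $m$ is
the corresponding multiplication by $x$. Also $\cR_g\cR_k=\cR_{gk}$, and
every factorization of $\bar g$ in $\Gb$ lifts to a factorization of $g$ in
$G$. It follows that
\[
M\bigl(L(\cA)\bigr)=L\bigl(M(\cA)\bigr).
\]
The nonzero homogeneous elements of $L(\cA)$ are the tensors
$z=x\otimes r$ with $0\ne x\in\cA_{\bar g}$ and $0\ne r\in\cR_g$. For such
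$z$, and $N$ as above,
\begin{equation}\label{eq:transfer}
L(N)z=L(Nx)\qquad\text{and}\qquad z^\circ=L(x^\circ).
\end{equation}
In the first equality, both sides have $N_{\bar k}x\otimes\cR_{kg}$ as
their component of degree $kg$. The second holds because, for nonzero
homogeneous $r',r''\in\cR$, the operator $m\otimes r'$ kills
$y\otimes r''$ exactly when $my=0$.

Taking $N=M(\cA)$ and using \eqref{eq:cyclic}, we see that $\cA$ is
graded-simple if and only if $L(\cA)$ is. Assume that this is the case.
Proposition~\ref{pr:centroid} allows us to take $N=C(\cA)$, and gives
\[
C\bigl(L(\cA)\bigr)z=z^\circ=L(x^\circ)=L\bigl(C(\cA)x\bigr)
=L\bigl(C(\cA)\bigr)z.
\]
Clearly $L\bigl(C(\cA)\bigr)\subseteq C\bigl(L(\cA)\bigr)$, and evaluation
at $z$ is injective on the latter space, so the two are equal. Hence
$L(\cA)$ has centroid $\id\otimes\cR_H$ if and only if $C(\cA)=\FF\,\id$.
By Proposition~\ref{pr:centroid}(iii), this happens if and only if $\cA$ is
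central simple.
\end{proof}

\bigskip

\section{Graded-central-simple algebras}\label{se:main}

\begin{theorem}[{\cite[Theorem 5.2]{Eld}}]\label{th:main}
For any field $\FF$ and abelian group $G$, the following assertions hold.
\begin{enumerate}
\item Every $G$-graded-central-simple algebra $\cB$ satisfies
$\cB\simeq_GL_\pi^\tau(\cA)$ for some subgroup $H$, some
$\tau\in\Zs(G,\FF^\times)$, and some central simple algebra $\cA$ graded by
$G/H$.

\item For all such $H$, $\tau$, and $\cA$, the algebra $L_\pi^\tau(\cA)$ is
$G$-graded-central-simple, and its centroid is graded-isomorphic to
$\FF^{\tau'}H$, with $\tau'$ the restriction of $\tau$ to $H\times H$.

\item Two such triples $(H_i,\tau_i,\cA_i)$, with projections $\pi_i$
\textup{(}$i=1,2$\textup{)}, satisfy
$L_{\pi_1}^{\tau_1}(\cA_1)\simeq_GL_{\pi_2}^{\tau_2}(\cA_2)$ if and only if
$H_1=H_2$ and, writing $\pi:G\to\Gb$ for the common projection, some
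$\mu\in\Zs(\Gb,\FF^\times)$ satisfies
\[
[\tau_1]=\pi^*([\mu])[\tau_2]\qquad\text{and}\qquad
\cA_1^\mu\simeq_{\Gb}\cA_2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{pr:centroid}(ii), $\cC=C(\cB)$ is a graded-field.
Let $H$ be its support. By Lemma~\ref{le:extension} we may identify $\cC$
with $\cR_H$, where $\cR=\FF^\tau G$ for a suitable $\tau$. Take $s$,
$u_\alpha$, and $a$ as in \eqref{eq:basis}, and define a $\Gb$-graded
algebra $\cA$ by
\[
\cA_\alpha=\cB_{s(\alpha)},\qquad
x\cdot y=a(\alpha,\beta)^{-1}(xy)\quad(x\in\cA_\alpha,\ y\in\cA_\beta).
\]
Here the operator $a(\alpha,\beta)^{-1}$ takes
$xy\in\cB_{s(\alpha)s(\beta)}$ into $\cB_{s(\alpha\beta)}$, as it should.
Consider the $\cC$-linear map
\[
\Phi:L(\cA)=\bigoplus_{\alpha\in\Gb}\cA_\alpha\otimes\cC u_\alpha
\longrightarrow\cB,\qquad x\otimes cu_\alpha\mapsto c(x).
\]
Each $\cC_h$, $h\in H$, is spanned by an invertible operator of degree $h$,
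so $\Phi$ maps $L(\cA)_{hs(\alpha)}=\cB_{s(\alpha)}\otimes\cC_hu_\alpha$
bijectively onto $\cB_{hs(\alpha)}$. Moreover,
\[
\Phi\bigl((x\otimes cu_\alpha)(y\otimes du_\beta)\bigr)
=\Phi\bigl((x\cdot y)\otimes cd\,a(\alpha,\beta)u_{\alpha\beta}\bigr)
=cd(xy)=c(x)d(y).
\]
Thus $\Phi$ is a graded isomorphism $L_\pi^\tau(\cA)\to\cB$, under which
$\id\otimes\cR_H$ corresponds to $C(\cB)$. By Proposition~\ref{pr:loop},
$\cA$ is central simple.

\smallskip

(2) Apply Proposition~\ref{pr:loop} to $\cR=\FF^\tau G$, for which
$\cR_H=\FF^{\tau'}H$.

\smallskip

(3) Put $\cR_i=\FF^{\tau_i}G$, and let $\varphi$ be a graded isomorphism
from $L_{\pi_1}^{\tau_1}(\cA_1)$ to $L_{\pi_2}^{\tau_2}(\cA_2)$.
Conjugation by $\varphi$ is a graded isomorphism between the centroids. So,
by Proposition~\ref{pr:loop}, $H_1=H_2=:H$, and there is a graded
isomorphism $\theta:(\cR_1)_H\to(\cR_2)_H$ such that
$\varphi(cz)=\theta(c)\varphi(z)$ for all $c\in(\cR_1)_H$ and all $z$.

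Using the same representatives $s(\alpha)$, choose bases
$u_\alpha\in\cR_1$ and $v_\alpha\in\cR_2$ as in \eqref{eq:basis}, with
cocycles $a$ and $b$. The nonzero elements
$\theta\bigl(a(\alpha,\beta)\bigr)$ and $b(\alpha,\beta)$ have the same
degree, so
\[
\theta\bigl(a(\alpha,\beta)\bigr)=\mu(\alpha,\beta)\,b(\alpha,\beta)
\]
with $\mu(\alpha,\beta)\in\FF^\times$. As a quotient of symmetric
$2$-cocycles, $\mu$ lies in $\Zs(\Gb,\FF^\times)$. We check that it has the
two required properties.

The degree-preserving bijection $\Theta:\cR_1\to\cR_2$,
$cu_\alpha\mapsto\theta(c)v_\alpha$, satisfies
\[
\Theta(cu_\alpha\,du_\beta)
=\theta\bigl(cd\,a(\alpha,\beta)\bigr)v_{\alpha\beta}
=\mu(\alpha,\beta)\,\Theta(cu_\alpha)\Theta(du_\beta).
\]
Hence $\cR_1\simeq_G\cR_2^{\widehat\mu}=\FF^{\widehat\mu\tau_2}G$, and
\eqref{eq:classes} gives $[\tau_1]=\pi^*([\mu])[\tau_2]$.

Next, $\varphi(x\otimes u_\alpha)=\psi(x)\otimes v_\alpha$, for
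$x\in(\cA_1)_\alpha$, defines a degree-preserving linear bijection
$\psi:\cA_1\to\cA_2$. Applying $\varphi$ to
$(x\otimes u_\alpha)(y\otimes u_\beta)
=xy\otimes a(\alpha,\beta)u_{\alpha\beta}$, we get
\[
\psi(x)\psi(y)\otimes b(\alpha,\beta)v_{\alpha\beta}
=\psi(xy)\otimes\theta\bigl(a(\alpha,\beta)\bigr)v_{\alpha\beta}.
\]
Therefore $\psi(x)\psi(y)=\psi\bigl(\mu(\alpha,\beta)xy\bigr)$, that is,
$\psi$ is an isomorphism $\cA_1^\mu\to\cA_2$.

Finally, suppose that $H_1=H_2$ and that $\mu$ has the two properties. Then
$\FF^{\tau_1}G\simeq_G\FF^{\widehat\mu\tau_2}G$ by \eqref{eq:classes}, and
so
\[
L_\pi^{\tau_1}(\cA_1)\simeq_GL_\pi^{\widehat\mu\tau_2}(\cA_1)
=L_\pi^{\tau_2}(\cA_1^\mu)\simeq_GL_\pi^{\tau_2}(\cA_2).\qedhere
\]
\end{proof}

\bigskip

\section{The split case and the real case}\label{se:special}

When the cocycle is fixed, the proof gives a more precise isomorphism
criterion, the one behind \cite[Corollary 5.5]{Eld}. Let
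$\sigma:\Gb\times\Gb\to H$ be as in Section~\ref{se:fields}.

\begin{corollary}\label{co:fixed}
Let $\cA_1$ and $\cA_2$ be central simple algebras graded by $\Gb$, and let
$\tau\in\Zs(G,\FF^\times)$. Then
$L_\pi^\tau(\cA_1)\simeq_GL_\pi^\tau(\cA_2)$ if and only if
$\cA_1^{\lambda\circ\sigma}\simeq_{\Gb}\cA_2$ for some
$\lambda\in\Hom(H,\FF^\times)$.
\end{corollary}

\begin{proof}
In the proof of (3) we now have $\cR_1=\cR_2$, and we may take
$v_\alpha=u_\alpha$. The automorphism $\theta$ multiplies the component of
degree $h$ by $\lambda(h)$, for some character $\lambda$ of $H$, so
$\mu=\lambda\circ\sigma$. Conversely, if $\mu=\lambda\circ\sigma$, then
$\widehat\mu=\dc\gamma$ with
$\gamma(g)=\lambda\bigl(s(\bar g)g^{-1}\bigr)$, and (3) applies.
\end{proof}

If the centroid of $\cB$ is \emph{split}, meaning that
$C(\cB)\simeq_G\FF H$, we may take $\cR=\FF G$ in the proof of (1).
Together with (2) and Corollary~\ref{co:fixed} for $\tau=1$, this gives the
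correspondence of \cite[Theorem 7.1.1]{ABFP}.

\begin{remark}
For $\FF=\RR$, the map $z\mapsto z/\bar z$ identifies
$\CC^\times/\RR^\times$ with the unit circle. The homomorphism $\chi$ in
the proof of Lemma~\ref{le:extension} then becomes a unitary character of
$G$, and for the graded-field $\cR$ built there, $L_\cR(\cA)$ is the
algebra $L_\pi^\chi(\cA)$ of \cite[\S 3]{BK}. Their realization theorem is
thus obtained without Galois descent.
\end{remark}

\bigskip

\begin{thebibliography}{ABFP}

\bibitem[ABFP]{ABFP}
B.~Allison, S.~Berman, J.~Faulkner, and A.~Pianzola,
\emph{Realization of graded-simple algebras as loop algebras},
Forum Math. \textbf{20} (2008), 395--432; arXiv:math/0511723.

\bibitem[BK]{BK}
Y.~Bahturin and M.~Kochetov,
\emph{On nonassociative graded-simple algebras over the field of real
numbers}, arXiv:1807.00057.

\bibitem[BN]{BN}
G.~Benkart and E.~Neher,
\emph{The centroid of extended affine and root graded Lie algebras},
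J. Pure Appl. Algebra \textbf{205} (2006), 117--145.

\bibitem[Eld]{Eld}
A.~Elduque,
\emph{Graded-simple algebras and cocycle twisted loop algebras},
Proc. Amer. Math. Soc. \textbf{147} (2019), 2825--2833; arXiv:1807.01041.

\bibitem[HS]{HS}
P.\,J.~Hilton and U.~Stammbach,
\emph{A course in homological algebra}, second edition,
Graduate Texts in Mathematics \textbf{4}, Springer-Verlag, New York, 1997.

\end{thebibliography}

\end{document}
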